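\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\title[Special termination for $P$-trivial MMPs]{A short proof of special termination for $P$-trivial MMPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\wS}{\widetilde S}
\newcommand{\rddown}[1]{\lfloor{#1}\rfloor}

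\begin{document}

\begin{abstract}
Hu proved a special termination theorem for generalised pairs that need not be NQC. If $K_X+B+M$ is the sum of a nef divisor $P$ and a $\Q$-divisor, then a $P$-trivial MMP with scaling eventually induces an MMP of the same type on an lc centre, provided it has stopped modifying the smaller centres. We give a short proof of the full theorem. A single cyclic cover bounds the denominators of a Weil divisor restricted to an lc centre of any codimension, and this replaces the inductive analysis of coefficients under adjunction. The induced MMP is built from usual klt pairs, so no termination result for generalised pairs is needed.
\end{abstract}

\maketitle

\noindent\textbf{Use of AI tools.} This note, including its proofs, was written by an AI model.

\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Varieties are quasi-projective, and divisors have real coefficients unless they are called integral or $\Q$-divisors.

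Special termination, which goes back to Shokurov \cite{Sho92} (see Fujino \cite{Fuj07}), studies an MMP near the reduced boundary by restricting it to lc centres. The restricted maps may extract divisors, and one has to show that this happens only finitely often. For usual pairs the reason is that the coefficients of the different satisfy the DCC. The argument extends to the generalised pairs (g-pairs) of \cite{BZ16} when the nef data are NQC, meaning a non-negative combination of nef Cartier divisors \cite{HL22,LMT}. For arbitrary nef data no such DCC is known. Hu showed that a rationality condition can take its place.

\begin{thm}[{Special termination, \cite[Theorem 1.4]{Hu25}, =Theorem \ref{thm-main}}]\label{thm-intro}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair whose log canonical divisor is the sum of a nef$/Z$ divisor $P$ and a $\Q$-divisor $N$. Consider a $P$-trivial MMP on $K_X+B+M$ with scaling of a divisor $A$, and an lc centre $S$ which it does not contract. Assume that, for all large $i$, the map $S^i\bir S^{i+1}$ is an isomorphism on $\rddown{B_{S^i}}$.

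Then, from some index on, there are small $\Q$-factorialisations $\wS^i\to S^i$ such that the maps $\wS^i\bir\wS^{i+1}$ join to a $P^i|_{\wS^i}$-trivial MMP on $K_{\wS^i}+B_{\wS^i}+M_{\wS^i}$ with scaling of $A^i|_{\wS^i}$.
\end{thm}

This is the main result of \cite{Hu25}, where it is used to construct minimal models from Nakayama--Zariski decompositions. Our purpose is to give a simpler proof. No result of \cite{Hu25} is used.

\medskip
\noindent\textbf{Earlier work.}
We keep Hu's basic observation: along a $P$-trivial MMP, log discrepancies change by multiplicities of $N$, whose denominators are governed by local indices. Hu turns this into a finiteness theorem for the coefficients of all the $B_{S^i}$ \cite[Theorem 4.16]{Hu25}. That argument descends to $S$ one divisor at a time and carries an auxiliary condition on denominators through the induction. It needs an explicit formula for the generalised different and a description of the divisors of small log discrepancy by blow-ups of strata \cite[Lemmas 4.12--4.15]{Hu25}. The resulting finite set defines a difficulty function. The maps on $S$ are then lifted by showing that, for arbitrary nef data, the existence of a minimal model implies termination with ample scaling \cite[Lemmas 3.8, 3.13, 3.14 and Corollary 3.15]{Hu25}.

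Hu and Liu \cite[Section 6]{HL26} develop the index argument for linearly decomposable g-pairs, again with a difficulty function. Bounded denominators of restricted Weil divisors also appear in the K\"ahler special termination of Hacon and Xie \cite{HX26}. Hu and Huang \cite[Lemma 4.1]{HH26} observe that, once the DCC is known, one can dispense with the difficulty and follow finitely many divisors individually. Step 2 of our proof is their counting argument. They establish the DCC for lc centres of usual pairs, which does not cover Theorem \ref{thm-intro}.

\medskip
\noindent\textbf{The present proof.}
We shorten the two remaining parts, the control of coefficients and the lifting. For the first we need only the following bound.

\begin{lem}[=Lemma \ref{lem-root}]
Let $V$ be an lc centre of a $\Q$-factorial dlt g-pair $(X/Z,B+M)$, let $D$ be an integral divisor on $X$ with $V\not\subseteq\Supp D$, and let $E$ be a prime divisor on $V$. Then there is an integer $e>0$ with
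$$
e\,\mu_E(D|_V)\in\Z\qquad\text{and}\qquad e\,a(E,V,B_V+M_V)\leq1.
$$
\end{lem}

When $V$ is a divisor this is classical (\cite[Proposition 3.9]{Sho92}, \cite[Proposition 16.6]{Kol92}), and so is the index one cover by which we prove it. The point is that the cover treats every codimension at once. The number $e$ is a ramification index, and the inequality says that the different on the cover is effective. No induction on the codimension and no formula for the different are required.

For the lifting, we use that $-(K_{S^i}+B_{S^i}+M_{S^i})$ is ample over the image of $S^i$ under the extremal contraction. Over that image, a positive multiple of $K_{S^i}+B_{S^i}+M_{S^i}$ is equivalent to the log canonical divisor of a usual klt pair, so \cite{BCHM} applies directly. Lifting arguments of this kind are familiar for usual pairs (cf.\ \cite[Remarks 2.9 and 2.10]{Bir12}).

\section{Preliminaries}

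Everything in this section is standard. We write $\mu_ED$ for the coefficient of a prime divisor $E$ in $D$. If $E$ lives on a higher model, we first pull $D$ back.

\medskip
\noindent\textbf{Usual pairs.}
Besides the contraction theorem and the ramification formula, we use the following results.

\begin{thm}\label{thm-known}\leavevmode
\begin{enumerate}
\item \textup{(Negativity, \cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM}.)} Let $\phi\colon W\to Y$ be a projective birational morphism of normal varieties. If $G$ is $\R$-Cartier, $-G$ is nef$/Y$ and $\phi_*G\geq0$, then $G\geq0$, and $\Supp G$ contains every fibre of $\phi$ that it meets.

\item \textup{(Adjunction, \cite[4.16--4.19]{Kol13}.)} Let $(X,\Delta)$ be dlt with $\Delta$ reduced. Its lc centres are the strata of $\Delta$. Each lc centre $V$ is normal and carries a different $\Delta_V\geq0$, characterised as follows. If $m>0$ is sufficiently divisible and $\omega$ is a local generator of $\mathcal O_X(m(K_X+\Delta))$, then the Poincar\'e residue of $\omega$ at the generic point of $V$ is a rational $m$-canonical form whose divisor is locally $-m\Delta_V$. If $V$ is a minimal lc centre, then $(V,\Delta_V)$ is klt.

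\item \textup{(\cite[Proposition 2.36]{KM98}.)} Only finitely many prime divisors over a klt pair have log discrepancy less than $1$.

\item \textup{(\cite[Corollaries 1.4.2 and 1.4.3]{BCHM}.)} A klt pair has a small $\Q$-factorialisation. If $(S,\Theta)$ is $\Q$-factorial klt and $S\to T$ is projective and birational, then some $(K_S+\Theta)$-MMP$/T$ terminates, with a model whose log canonical divisor is nef$/T$.
\end{enumerate}
\end{thm}

\noindent\textbf{Generalised pairs.}
A g-pair $(X/Z,B+M)$ consists of a normal variety $X$ projective over $Z$, a divisor $B\geq0$, and a nef$/Z$ divisor on a birational model of $X$, called the data. Here $M$ is the push-down of the data, and
$$
L:=K_X+B+M
$$
is required to be $\R$-Cartier. The data are identified with their pull-backs to higher models.

A log resolution is a smooth projective birational model $w\colon W\to X$ to which the data descend, as $M_W$, and on which the \emph{crepant boundary} $B_W$, defined by $K_W+B_W+M_W=w^*L$, has snc support. A prime divisor $E$ on $W$ has log discrepancy $a(E,X,B+M)=1-\mu_EB_W$. The terms lc, klt and lc centre have their usual meaning.

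An lc g-pair is \emph{dlt} if some log resolution is an isomorphism over the generic point of every lc centre. This rewords the definition in \cite{Hu25}. MMP steps and small $\Q$-factorialisations preserve the dlt property, because they are isomorphisms at the generic points of the lc centres of the new g-pair.

\medskip
\noindent\textbf{Adjunction to lc centres.}
Let $(X/Z,B+M)$ be $\Q$-factorial dlt, let $V$ be an lc centre, and let $\Delta$ be the sum of the components of $\rddown B$ containing $V$. Take a log resolution $w\colon W\to X$ which is an isomorphism over the generic point of $V$. We have $B\geq\Delta$, and $w^*M\geq M_W$ by negativity. So the crepant boundary of $(X,\Delta)$ on $W$ is at most $B_W$. It follows that $(X,\Delta)$ is a usual dlt pair, and $V$ is one of its minimal lc centres.

Let $V_W$ and $\Delta^\sim$ be the birational transforms on $W$. The g-pair $(V/Z,B_V+M_V)$ is defined by the data $M_W|_{V_W}$ and the crepant boundary $(B_W-\Delta^\sim)|_{V_W}$ on $V_W$. It does not depend on $W$ (cf.\ \cite[Section 4]{BZ16}, \cite[Section 2]{HL22}). The same recipe applied to $(X,\Delta)$ gives $\Delta_V$. Hence
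\begin{equation}\label{eq-diff}
(V,\Delta_V)\text{ is klt}\qquad\text{and}\qquad 0\leq\Delta_V\leq B_V.
\end{equation}
Choosing $W$ as in the definition of dlt, one sees on $V_W$ that $(V,B_V+M_V)$ is dlt, and that its lc centres are those of $(X,B+M)$ strictly contained in $V$. In particular it is klt outside $\rddown{B_V}$.

We have $L_V:=K_V+B_V+M_V\sim_\R L|_V$. A divisor whose support contains $V$ is restricted after adding a principal $\R$-divisor, the same one on all models.

\medskip
\noindent\textbf{$P$-trivial MMP.}
Consider an MMP$/Z$ on $L$ starting from a $\Q$-factorial dlt g-pair on $X^1=X$. A superscript $i$ denotes the transform on $X^i$. The $i$-th step is a diagram
$$
X^i\xrightarrow{\ f_i\ }Y^i\xleftarrow{\ f_i^+\ }X^{i+1},
$$
where $f_i$ is the birational contraction of an $L^i$-negative extremal ray $R_i$, and $f_i^+$ is the flipped contraction or the identity. Let $\Sigma_i\subset Y^i$ be the image of the exceptional locus of $f_i$. Both morphisms are isomorphisms over $Y^i\setminus\Sigma_i$.

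The ray $R_i$ is also negative for a usual klt pair (cf.\ \cite[Section 4]{BZ16}), so the contraction theorem applies: if $D^i\cdot R_i=0$, then $D^i$ and $D^{i+1}$ are the pull-backs of one $\R$-Cartier divisor on $Y^i$.

\begin{defn}[{cf.\ \cite[Definition 4.7 and the paragraph after it]{Hu25}}]\label{defn-mmp}
Let $P$ be nef$/Z$. The MMP is \emph{$P$-trivial} if $P^i\cdot R_i=0$ for all $i$. It is moreover \emph{with scaling of $A$} if there are numbers $\beta_i\geq0$ and $\lambda_1\geq\lambda_2\geq\cdots$, with $\lambda_i\to0$ if the MMP is infinite, such that for every step
\begin{enumerate}
\item[(a)] $L^i+\lambda A^i+\beta_iP^i$ is nef$/Z$ for $\lambda_{i+1}\leq\lambda\leq\lambda_i$;
\item[(b)] $(L^i+\lambda_{i+1}A^i)\cdot R_i=0$.
\end{enumerate}
\end{defn}

In place of (b), Hu asks that the step belong to an MMP on $L^i+\beta_iP^i$ with scaling of $A^i$. This follows from (a) and (b). Conversely, almost all steps of an infinite MMP are flips. For these (a) implies (b), because it makes $L+\lambda_{i+1}A$ nef$/Y^i$ on both sides of the flip. So the choice of wording does not affect Theorem \ref{thm-intro}.

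An lc centre $V$ is \emph{not contracted} if every step is an isomorphism at the generic point of $V^i$. The g-pairs on the $V^i$ then have the same data. For a prime divisor $E$ over $V$ we put
$$
a_i(E)=a(E,V^i,B_{V^i}+M_{V^i}),
$$
and we say that $E$ \emph{lies over $\Sigma_i$} if $f_i$ maps its centre on $V^i$ into $\Sigma_i$. We use this notation also for $V=X$.

\begin{lem}[{cf.\ \cite[Lemma 3.38]{KM98}}]\label{lem-mono}
Let $V$ be $X$ or an lc centre that is not contracted, and let $E$ be a prime divisor over $V$. Then $a_i(E)\leq a_{i+1}(E)$, with strict inequality exactly when $E$ lies over $\Sigma_i$.
\end{lem}
\begin{proof}
Take a common log resolution $p\colon W\to X^i$, $q\colon W\to X^{i+1}$ which is an isomorphism over the generic point of $V^i$. The divisor $F=p^*L^i-q^*L^{i+1}$ is the difference of the two crepant boundaries, so
\begin{equation}\label{eq-jump}
a_{i+1}(E)-a_i(E)=\mu_E(F|_{V_W}).
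\end{equation}
Now $F$ is supported over $\Sigma_i$, which has codimension at least two, and $-F$ is nef$/Y^i$. Each fibre over $\Sigma_i$ contains a curve not contracted by $p$, and $F$ is negative on such a curve. By Theorem \ref{thm-known}(1), $F$ is effective and its support is the whole preimage of $\Sigma_i$.
\end{proof}

\section{Special termination for \texorpdfstring{$P$}{P}-trivial MMPs}

\subsection{Denominators on lc centres}

\begin{lem}\label{lem-root}
Let $V$ be an lc centre of a $\Q$-factorial dlt g-pair $(X/Z,B+M)$, let $D$ be an integral divisor on $X$ with $V\not\subseteq\Supp D$, and let $E$ be a prime divisor on $V$. Then there is an integer $e>0$ with
$$
e\,\mu_E(D|_V)\in\Z\qquad\text{and}\qquad e\,a(E,V,B_V+M_V)\leq1.
$$
\end{lem}
\begin{proof}
We work with the usual dlt pair $(X,\Delta)$ of \eqref{eq-diff}. Shrink $X$ around the generic point of $E$ so that $rD=\divi(u)$ for an integer $r>0$ and a rational function $u$. Let $\pi\colon X'\to X$ be the normalisation of $X$ in the field $k(X)(v)$, where $v^r=u$.

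Near a smooth point of $X$, the function $u$ is a unit times an $r$-th power. So $\pi$ is \'etale over the smooth locus, $\Delta'=\pi^*\Delta$ is reduced, and $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$. Such a cover multiplies log discrepancies by ramification indices \cite[proof of Proposition 5.20]{KM98}. Hence $(X',\Delta')$ is lc, and the generic points of its lc centres lie over the snc locus of $(X,\Delta)$. Thus $(X',\Delta')$ is dlt.

Choose a component $V'$ of $\pi^{-1}(V)$ dominating $V$. It is an lc centre of $(X',\Delta')$, hence normal. Choose a prime divisor $E'\subset V'$ over $E$, and let $e$ be the ramification index of $V'\to V$ along $E'$. The function $v$ is a unit at the generic point of $V'$, and
$$
e\,\mu_E(D|_V)=\frac er\,\ord_E(u|_V)=\ord_{E'}(v|_{V'})\in\Z.
$$
Since $\pi$ is \'etale at the generic point of $V'$, it commutes with Poincar\'e residues. So $K_{V'}+\Delta'_{V'}$ is the pull-back of $K_V+\Delta_V$ by Theorem \ref{thm-known}(2). From \eqref{eq-diff}, the ramification formula and $\Delta'_{V'}\geq0$ we get
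\[
e\,(1-\mu_EB_V)\leq e\,(1-\mu_E\Delta_V)=1-\mu_{E'}\Delta'_{V'}\leq1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-one}
Suppose that $L=P+N$ with $N$ a $\Q$-divisor, and that the MMP is $P$-trivial. Let $V$ be an lc centre that is not contracted, and fix a prime divisor $E$ over $V$. Then there are only finitely many $i$ for which $E$ is a divisor on $V^{i+1}$ and lies over $\Sigma_i$.
\end{prop}
\begin{proof}
Choose an integer $h>0$ with $hN$ integral. As $X$ is smooth at the generic point of $V$, there is an integral divisor $D\sim hN$ with $V\not\subseteq\Supp D$. In the notation of \eqref{eq-jump}, $P$-triviality gives $p^*P^i=q^*P^{i+1}$, so $hF=p^*D^i-q^*D^{i+1}$. Therefore
\begin{equation}\label{eq-const}
h\,a_i(E)+\mu_E(D^i|_{V^i})\quad\text{is independent of }i.
\end{equation}

Let $I$ be the set of indices in question, and assume that it is not empty. By Lemma \ref{lem-mono}, the numbers $a_{i+1}(E)$ with $i\in I$ are positive and strictly increasing. They are at most $1$ because $B_{V^{i+1}}\geq0$. Let $\epsilon$ be the first of them and put $n=\rddown{1/\epsilon}!$. Lemma \ref{lem-root} on $X^{i+1}$ gives $n\,\mu_E(D^{i+1}|_{V^{i+1}})\in\Z$ for all $i\in I$. By \eqref{eq-const}, any two of our numbers differ by at least $1/(hn)$. So $I$ is finite.
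\end{proof}

\subsection{Lifting one step}

Let $S$ be an lc centre that is not contracted, and let $T^i$ be the normalisation of $f_i(S^i)$. The morphisms $S^i\to T^i\leftarrow S^{i+1}$ are projective, and they are isomorphisms away from $\Sigma_i$. Both $-L_{S^i}$ and $L_{S^{i+1}}$ are ample$/T^i$.

\begin{lem}\label{lem-lift}
Suppose that no prime divisor on $S^{i+1}$ lies over $\Sigma_i$, and let $\wS^i\to S^i$ be a small $\Q$-factorialisation. Then some MMP$/T^i$ on $L_{\wS^i}$ terminates with a small $\Q$-factorialisation $\wS^{i+1}$ of $S^{i+1}$. It takes $B_{\wS^i}$ to $B_{\wS^{i+1}}$, and $D^i|_{\wS^i}$ to $D^{i+1}|_{\wS^{i+1}}$ for every divisor $D$ on $X$.
\end{lem}
\begin{proof}
Write $S,S^+,T$ for $S^i,S^{i+1},T^i$. For $0\leq t<1$, the divisor $L_t=tL_S+(1-t)(K_S+\Delta_S)$ is the log canonical divisor of a klt g-pair, by \eqref{eq-diff}. Take $t$ so close to $1$ that $H=\frac12L_S-L_t$ is ample$/T$. On a log resolution $w\colon W\to S$ write $w^*L_t=K_W+\Gamma+tM_W$. The divisor $tM_W+w^*H$ is nef and big$/T$. By Kodaira's lemma it is $\R$-linearly equivalent over $T$ to some $C\geq0$ with $(W,\Gamma+C)$ sub-klt. For $\Theta=w_*(\Gamma+C)$ we obtain a usual klt pair $(S,\Theta)$ with
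$$
K_S+\Theta\sim_{\R,T}\tfrac12L_S.
$$
Pull it back to $\wS^i$ and apply Theorem \ref{thm-known}(4). This gives a finite MMP$/T$ on $L_{\wS^i}$, ending with a $\Q$-factorial model $S'$ on which $L_{S'}$ is nef$/T$.

Let $p$ and $q$ be the maps from a common resolution to $S'$ and $S^+$, and put $G=q^*L_{S^+}-p^*L_{S'}$. Every prime divisor $E$ on $S'$ is a divisor on $S$ with the same boundary coefficient, so
$$
\mu_EG=a_i(E)-a_{i+1}(E).
$$
A prime divisor on $S^+$ does not lie over $\Sigma_i$. Hence it appears on $T$ and on $S'$, and $q_*G=0$ by Lemma \ref{lem-mono}. Since $-G$ is nef$/S^+$, negativity gives $G\geq0$.

By Lemma \ref{lem-mono} again, it follows that $p_*G=0$ and that no prime divisor on $S'$ lies over $\Sigma_i$. In particular $S'\bir S^+$ is an isomorphism in codimension one. Since $G$ is nef$/S'$, negativity now gives $G=0$. As $L_{S^+}$ is ample$/T$, every curve contracted by $p$ is contracted by $q$. So $S'\to S^+$ is a morphism, and we take $\wS^{i+1}=S'$.

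The last assertion holds because $X^{i+1}\bir X^i$ is an isomorphism near the generic point of each prime divisor on $S^{i+1}$.
\end{proof}

\subsection{Proof of the theorem}

We take the hypothesis on $\rddown{B_{S^i}}$ in its weak sense: the induced map $\rddown{B_{S^i}}\bir\rddown{B_{S^{i+1}}}$ is an isomorphism. Nothing is assumed about neighbourhoods of these sets or about the boundaries induced on them.

\begin{thm}[Special termination]\label{thm-main}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair with $L=P+N$, for a nef$/Z$ divisor $P$ and a $\Q$-divisor $N$. Consider a $P$-trivial MMP on $L$ with scaling of $A$, and an lc centre $S$ that is not contracted. Assume that $S^i\bir S^{i+1}$ is an isomorphism on $\rddown{B_{S^i}}$ for all large $i$.

Then, from some index on, there are small $\Q$-factorialisations $\wS^i\to S^i$ such that each $\wS^i\bir\wS^{i+1}$ is a finite, possibly empty, sequence of MMP steps. Together these steps form a $P^i|_{\wS^i}$-trivial MMP on $L_{\wS^i}$ with scaling of $A^i|_{\wS^i}$.
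\end{thm}
\begin{proof}
We may assume that the MMP is infinite, and we freely drop initial steps and renumber. By Lemma \ref{lem-mono} for $V=X$, the lc centres on $X^{i+1}$ are the transforms of those on $X^i$ that are not contained in $f_i^{-1}\Sigma_i$. Their number is finite, so we may assume that no lc centre is contracted. We may also assume that the hypothesis on $\rddown{B_{S^i}}$ holds for all $i$.

\smallskip
\emph{Step 1. For $i\gg0$, the set $\rddown{B_{S^i}}$ is disjoint from $f_i^{-1}\Sigma_i$.}

Let $V$ be a component of $\rddown{B_S}$. It is an lc centre of $(X,B+M)$, and the hypothesis identifies every $V^i$ with $V$. By Lemma \ref{lem-mono} we have $B_{V^1}\geq B_{V^2}\geq\cdots\geq0$, and a coefficient drops at step $i$ only if its divisor lies over $\Sigma_i$. Proposition \ref{prop-one}, applied to the finitely many components of $B_{V^1}$, shows that $B_{V^i}$ is eventually constant. From then on no log discrepancy over $V$ changes, so no prime divisor over $V$ lies over $\Sigma_i$. Since $V^i\not\subseteq f_i^{-1}\Sigma_i$, this forces $V^i\cap f_i^{-1}\Sigma_i=\emptyset$. We renumber so that the claim holds for all $i$.

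\smallskip
\emph{Step 2. For $i\gg0$, no prime divisor on $S^{i+1}$ lies over $\Sigma_i$.}

Suppose that $E$ is a prime divisor on $S^{i+1}$ lying over $\Sigma_i$. Then
$$
a_1(E)\leq a_i(E)<a_{i+1}(E)\leq1.
$$
The centre of $E$ on $S^1$ is not contained in $\rddown{B_{S^1}}$, for otherwise Step 1 would keep it in $\rddown{B_{S^j}}$, and away from $f_j^{-1}\Sigma_j$, for every $j$. Over $S^1\setminus\rddown{B_{S^1}}$, the crepant boundary on a fixed log resolution has coefficients less than $1$. Raise them to rational numbers in $[0,1)$ and apply Theorem \ref{thm-known}(3). This shows that $E$ belongs to a finite set independent of $i$. By Proposition \ref{prop-one}, each member of that set occurs for only finitely many $i$. Again we renumber so that the claim holds for all $i$.

\smallskip
\emph{Step 3. The lifted MMP.}

By \eqref{eq-diff} and Theorem \ref{thm-known}(4), $S^1$ has a small $\Q$-factorialisation $\wS^1$. Lemma \ref{lem-lift} successively provides finite MMPs $\wS^i\bir\wS^{i+1}$ over $T^i$. They join to an MMP$/Z$ of $\Q$-factorial dlt g-pairs. On any of its models, write $\widetilde L$ for the log canonical divisor and $\widetilde P,\widetilde A$ for the transforms of $P^1|_{\wS^1},A^1|_{\wS^1}$. By the same lemma, on $\wS^i$ these transforms are $P^i|_{\wS^i}$ and $A^i|_{\wS^i}$.

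It remains to check Definition \ref{defn-mmp}. The divisors $P^i$ and $L^i+\lambda_{i+1}A^i+\beta_iP^i$ are pull-backs of nef$/Z$ divisors on $Y^i$. So, on every model from $\wS^i$ to $\wS^{i+1}$, the divisors $\widetilde P$ and $\widetilde L+\lambda_{i+1}\widetilde A+\beta_i\widetilde P$ are, up to $\R$-linear equivalence, pull-backs of nef$/Z$ divisors on $T^i$. Thus every step over $T^i$ is $\widetilde P$-trivial and satisfies (b) with the scaling number $\lambda_{i+1}$. These numbers do not increase. They tend to zero if the lifted MMP is infinite, because there are finitely many steps over each $T^i$.

Finally, consider a model entered by a step with number $\lambda'$ and left by a step with number $\lambda''$; for the first model take $\lambda'=\lambda_1$. On it, $\widetilde L+\lambda'\widetilde A+\beta'\widetilde P$ and $\widetilde L+\lambda''\widetilde A+\beta''\widetilde P$ are nef$/Z$ for some $\beta',\beta''\geq0$. As $\widetilde P$ is nef$/Z$, convexity gives (a) with $\beta=\max\{\beta',\beta''\}$.
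\end{proof}

\begin{rem}
The following consequences are the ones needed in an induction on lc centres.

(1) The lifted MMP has finitely many divisorial contractions, so $S^i\bir S^{i+1}$ is an isomorphism in codimension one for $i\gg0$.

(2) If the lifted MMP is finite, then $a_i=a_{i+1}$ over $S$ for $i\gg0$. By Lemma \ref{lem-mono}, the original MMP then terminates near $S$. On the last lifted model, $\widetilde L+\lambda_i\widetilde A+\beta_i\widetilde P$ is nef$/Z$ for all $i\gg0$. Since $\lambda_i\to0$, this model is $\widetilde P$-minimal in the sense of \cite[Definition 4.7]{Hu25}.

(3) If $A^i\geq0$ and $(X^i,B^i+\lambda_{i+1}A^i+M^i)$ is lc, then the corresponding g-pair on every model from $\wS^i$ to $\wS^{i+1}$ is lc. This holds on $\wS^i$ by adjunction, and the steps over $T^i$ are crepant for it.
\end{rem}

\end{document}
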